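\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\pf{\noindent{\bf Proof:} }
\def\fin{\hfill$\Box$\medskip}
\def\id{{\rm id}}
\def\Ad{{\rm Ad}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Out{{\rm Out}}
\def\BiGal{{\rm BiGal}}
\def\Tw{{\rm Tw}}
\def\Reg{{\rm Reg}}
\def\D{\mathcal D}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\tA{\widetilde A}
\def\tH{\widetilde H}

\begin{document}

\title{\textbf{\textsc{Schur's finiteness theorem for the lazy cohomology of finite-dimensional Hopf algebras}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lazy cohomology group $H^2_L(A)$ of every finite-dimensional Hopf algebra $A$, over an algebraically closed field of any characteristic, is an extension of a finite group by a connected unipotent group. The same holds for the kernel of the action of the biGalois group of $A$ on the principal block of $A$. It follows that $H^2_L(A)$ is virtually nilpotent over any field, and that the reductive part of the biGalois group is controlled by the Ext-quiver. The proof rests on a Hopf algebra version of Schur's theorem on groups with a central subgroup of finite index. An example in characteristic $3$ shows that $H^2_L(A)$ need not be virtually abelian.
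\end{abstract}

\section*{Introduction}

In 1904 Schur proved in \cite{Schur} that the multiplier $H^2(G,\mathbb C^\cdot)$ of a finite group $G$ is finite. A closely related fact is that a group with a central subgroup $\Z$ of finite index admits a morphism to $\Z$ which is non-zero on that subgroup. The classical proofs use a determinant or the transfer, and neither has a counterpart for general Hopf algebras.

The multiplier itself does have one. This is the lazy cohomology group $H^2_L(A)$, defined by Schauenburg \cite{Sc3}; see also Davydov \cite{Da1} for a categorical version. Bichon and Carnovale \cite{BC} developed its theory and realized it as a normal subgroup of the biGalois group $\BiGal(A)$, as a first step towards the structure of the latter. They computed it for the algebras $E(n)$, for monomial Hopf algebras and for a family of cotriangular Hopf algebras. Already for Sweedler's algebra the group is infinite, so Schur's theorem cannot hold literally. Their examples were commutative, and they pointed out that there is no apparent reason for this to persist.

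Several families have been treated since. Guillot and Kassel \cite{GK} and Davydov \cite{Da2} studied function algebras of finite groups, and \cite{GK} contains finite non-commutative examples. Neshveyev and Tuset \cite{NT} dealt with $q$-deformations of semisimple groups, and Etingof and Gelaki \cite{EG} with connected algebraic groups in characteristic $0$. Much less is known for an arbitrary finite-dimensional Hopf algebra. Davydov, Etingof and Nikshych \cite{DEN} showed that $\BiGal(A)$ and $H^2_L(A)$ are affine algebraic groups (see also \cite{BK}). If $A$ is semisimple in characteristic $0$, they are finite by Ocneanu rigidity \cite{ENO}. When the coradical of $A$ is a Hopf subalgebra one can restrict cocycles to it, but in general there is no such reduction. To our knowledge, nothing prevented $H^2_L(A)$ from containing the multiplicative group, or $SL_2$.

\medskip

We show that this never happens. Let $A$ be any finite-dimensional Hopf algebra over an algebraically closed field. Then there is an exact sequence
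$$1\longrightarrow U\longrightarrow H^2_L(A)\longrightarrow \Gamma\longrightarrow 1$$
with $U$ connected unipotent and $\Gamma$ finite. This is the form that Schur's theorem takes for Hopf algebras.

In fact we prove more (Theorem \ref{main}): the kernel of the action of $\BiGal(A)$ on the principal block of $A$ has the same structure. Thus a connected reductive group of monoidal auto-equivalences of the category of $A$-comodules is detected, up to a finite kernel, by its action on the spaces $\Ext^1$ between the simple comodules of one block. This bounds the reductive part of $\BiGal(A)$ in terms of the coalgebra structure alone.

The substitute for the transfer is Theorem \ref{schur}. Let $\tA$ be a Hopf algebra which is a finitely generated module over $k[t,t^{-1}]$, where $t$ is a central grouplike element of infinite order. The theorem says that $\tA$ is $\Z$-graded by subcoalgebras, with $t$ in non-zero degree, exactly when its principal block is finite-dimensional. The degree of a comodule is obtained as the order of vanishing of a Frobenius--Perron dimension with values in Puiseux series. The difficulty is to show that this order is constant on the composition factors of a tensor product of simple comodules. For this we rely on Skryabin's freeness theorem for comodule algebras \cite{Sk} and on ideas from the theory of exact module categories of Etingof and Ostrik \cite{EO}.

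The word ``unipotent'' cannot be replaced by ``commutative'': we give a Hopf algebra of dimension $81$, in characteristic $3$, for which $U$ is not commutative. We do not know whether this can happen in characteristic $0$. Nor do we know whether the primes dividing the order of $\Gamma$ divide $\dim A$, as they do for group algebras.

\medskip

Here is the plan. Section \ref{lazy} recalls the algebraic groups involved and states the main theorem, and Section \ref{exa} illustrates it. In Section \ref{valuations} we introduce valuations on comodules and prove a vanishing result for extensions of the trivial comodule. Section \ref{central} contains the analogue of Schur's theorem on central subgroups. The main theorem and its consequences are derived in Section \ref{tori}, and Section \ref{noncomm} gives the non-commutative example. The form of Skryabin's theorem that we use is proved in an Appendix.

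\subsection*{Notation and conventions}

Except in Corollary \ref{anyfield}, $k$ is an algebraically closed field of arbitrary characteristic, with multiplicative group $k^\cdot$. Algebraic groups are reduced and are identified with their groups of $k$-points. The identity component of $G$ is $G^0$. We write $\Delta$, $\varepsilon$ and $S$ for the coproduct, counit and antipode.

Comodules are right comodules. The two duals $X^*$ and ${}^*\!X$ of a finite-dimensional comodule satisfy $({}^*\!X)^*\cong X$ and
$$\Hom(Z\otimes X,Y)\cong\Hom(Z,Y\otimes X^*),\qquad \Hom(X^*\otimes Z,Y)\cong\Hom(Z,X\otimes Y).$$
A \textbf{factor} is a composition factor, and $[Y:X]$ is the multiplicity of the factor $X$ in $Y$.

Every coalgebra is the direct sum of its indecomposable components \cite{Mo}, which we call its \textbf{blocks}, and every comodule splits accordingly. Two simple comodules lie in the same block if and only if they are connected by a chain of non-split extensions. The \textbf{principal block} of a Hopf algebra is the block containing $1$.

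\section{Lazy cocycles and twisted automorphisms}\label{lazy}

Let $A$ be a finite-dimensional Hopf algebra and put $H=A^*$. A left $2$-cocycle on $A$ is an invertible element $J\in H\otimes H$ such that
$$(J\otimes1)(\Delta\otimes\id)(J)=(1\otimes J)(\id\otimes\Delta)(J),\qquad(\varepsilon\otimes\id)(J)=1=(\id\otimes\varepsilon)(J).$$
It is \textbf{lazy} if it commutes with $\Delta(H)$. The lazy cocycles form a group $Z^2_L(A)$.

Let $\Reg^1(A)$ be the group of invertible $u\in H$ with $\varepsilon(u)=1$, and put $\partial(u)=(u\otimes u)\Delta(u)^{-1}$. The elements $\partial(u)$ with $u$ central form a central subgroup $B^2_L(A)$ of $Z^2_L(A)$, and
$$H^2_L(A)=Z^2_L(A)/B^2_L(A).$$
See \cite[Section 1]{BC}. The following notion is taken from \cite{Da3}.

\begin{definition}
A \textbf{twisted automorphism} is a pair $(\alpha,J)$, where $\alpha$ is an algebra automorphism of $H$ and $J$ is a left $2$-cocycle on $A$, such that
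$$J\,\Delta(\alpha(h))=(\alpha\otimes\alpha)(\Delta(h))\,J,\quad\forall h\in H.$$
\end{definition}

This condition implies $\varepsilon\circ\alpha=\varepsilon$. Twisted automorphisms form an affine algebraic group $\Tw(A)$, with product
$$(\alpha,J)(\alpha',J')=\bigl(\alpha\alpha',(\alpha\otimes\alpha)(J')\,J\bigr).$$
The map $u\mapsto(\Ad(u),\partial(u))$ is a morphism of algebraic groups $\Reg^1(A)\to\Tw(A)$. Its image $\Tw_0(A)$ is a closed normal subgroup.

A twisted automorphism defines a monoidal auto-equivalence of the category of $H$-modules: the functor is restriction along $\alpha$, and the monoidal structure is given by $J$. Every monoidal auto-equivalence arises in this way, because it preserves dimensions and so fixes the regular module. The one defined by $(\alpha,J)$ is monoidally isomorphic to the identity exactly when $(\alpha,J)\in\Tw_0(A)$. By Schauenburg's description of $\BiGal(A)$ as the group of classes of monoidal auto-equivalences \cite{Sc1}, we may therefore identify
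$$\BiGal(A)=\Tw(A)/\Tw_0(A),$$
which is an affine algebraic group (see \cite{Da3,DEN}). By \cite[Section 3]{BC}, the map $J\mapsto(\id,J)$ identifies $H^2_L(A)$ with a subgroup of $\BiGal(A)$. This subgroup is closed, since it is the image of the algebraic group $Z^2_L(A)$.

Let $e$ be the primitive central idempotent of $H$ with $\varepsilon(e)=1$, so that $He$ is dual to the principal block of $A$. Every twisted automorphism fixes $e$. Let $\Out(He)$ be the group of algebra automorphisms of $He$ modulo the inner ones. We obtain a morphism of algebraic groups
$$\Phi:\BiGal(A)\longrightarrow\Out(He),\qquad\overline{(\alpha,J)}\longmapsto\overline{\alpha_{|He}},$$
whose kernel contains $H^2_L(A)$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a finite-dimensional Hopf algebra. Then the identity component of ${\rm Ker}(\Phi)$ is unipotent. In particular there is a group exact sequence
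$$1\longrightarrow U\longrightarrow H^2_L(A)\longrightarrow\Gamma\longrightarrow1,$$
where $U=H^2_L(A)^0$ is unipotent and $\Gamma$ is finite.
\end{theorem}

The proof will be completed in Section \ref{tori}.

\section{Examples}\label{exa}

We first compare the statement with some cases that can be handled directly.

\begin{example}\label{sweedler}{\rm
Let $H_4$ be Sweedler's algebra, with ${\rm char}(k)\neq2$. Then $\BiGal(H_4)\cong k^\cdot\ltimes k$ by \cite{Sc2}, and $H^2_L(H_4)$ is the subgroup $k$ by \cite{BC}. So the biGalois group may well contain a torus, but here it lies outside the lazy part. Similarly, $H^2_L(E(n))$ is the additive group of symmetric $n\times n$ matrices \cite[Section 2]{BC}, while $E(n)$ has automorphism group $GL_n(k)$.}
\end{example}

\begin{example}{\rm
Let $A$ be finite-dimensional and pointed, with group of grouplikes $G$. Let $N$ be the set of grouplikes in the principal block. By \cite{Mo}, $N$ is a normal subgroup of $G$, and the block decomposition of $A$ is an algebra grading by $G/N$.

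Let $\sigma$ be a lazy cocycle and $g\in G$. The forms $\sigma(-,g)$ and $\sigma(g,-)$ are central in $H$, hence constant on the cosets of $N$. So restriction to $G\times G$ gives a morphism $H^2_L(A)\to H^2(G/N,k^\cdot)$. Inflation along the grading is a section with central image. A cocycle which equals $1$ on $G\times G$ is a unipotent element of $H\otimes H$. Hence $H^2_L(A)$ is the direct product of $H^2(G/N,k^\cdot)$ and a unipotent group. This accounts for the shape of \cite[Theorem 7.1]{BC}.

The argument works because tensor products of simple comodules are simple here. The next two sections are needed because in general they are not even semisimple.}
\end{example}

\begin{example}{\rm
Finite dimensionality cannot be dropped, since
$$H^2_L(k[\Z^2])=H^2(\Z^2,k^\cdot)\cong k^\cdot.$$}
\end{example}

\section{Valuations on comodules}\label{valuations}

In this section $\tA$ is a Hopf algebra with a central grouplike element $t$ of infinite order. We assume that
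\begin{itemize}
\item[(a)] $\tA$ is a finitely generated module over $k[t,t^{-1}]$;
\item[(b)] the principal block of $\tA$ is finite-dimensional.
\end{itemize}
Let $\D$ be the category of finite-dimensional $\tA$-comodules. We also write $t$ for the one-dimensional comodule $kt$.

By (b), the injective hull of the trivial comodule $k$ is finite-dimensional, so $\tA$ is co-Frobenius. Hence its antipode is bijective, $\D$ has enough projective and enough injective objects, and an object of $\D$ is projective if and only if it is injective \cite[Chapter 5]{DNR}. The tensor product of a projective object with any object is projective. We write $P(X)$ and $I(X)$ for the projective cover and the injective hull of a simple object $X$.

By (a), we have $\tA=\sum_nt^nC$ for some finite-dimensional subcoalgebra $C$. So the simple objects fall into finitely many orbits under tensoring with powers of $t$. This action is free: if $t^n\otimes X\cong X$ with $n\neq0$, then all the powers of $t^n$ would embed in $X\otimes X^*$.

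\begin{definition}
A \textbf{valuation} on $\D$ assigns a rational number $u(X)$ to each non-zero object $X$, in such a way that $u(X\otimes Y)=u(X)+u(Y)$ and $u(X)$ is the minimum of the values of $u$ on the factors of $X$. We put $u(0)=\infty$.
\end{definition}

Let $\F$ be the field of Puiseux series in $\epsilon$ with real coefficients. It is a real closed field, in which a series is positive if its lowest coefficient is. A \textbf{positive character} of $\D$ is a ring morphism from the Grothendieck ring of $\D$ to $\F$ which is positive on non-zero objects.

\begin{lemma}\label{pf}
There is a unique positive character $d$ with $d(t)=\epsilon$. It satisfies $d(X^{**})=d(X)$ for all $X$.
\end{lemma}
\pf We follow the usual construction of the Frobenius--Perron dimension \cite[Section 3.3]{EGNO}. The class of $t$ is central in the Grothendieck ring. Extend scalars along the map $\Z[t,t^{-1}]\to\F$, $t\mapsto\epsilon$. This gives an $\F$-algebra with non-negative structure constants in a basis $X_1,\dots,X_r$ of representatives of the orbits of simple objects.

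Put $z=\sum_iX_i$. The matrix of right multiplication by $z$ has positive entries, because $X_j$ embeds in $X_i\otimes X_i^*\otimes X_j$. For matrices of a given size, the Perron--Frobenius theorem is a first-order statement, so it holds over $\F$ by Tarski's principle. Thus there is a unique linear form $d$ which is positive on the $X_i$, satisfies $d(1)=1$, and satisfies $d(xz)=\lambda d(x)$ for some $\lambda$ and all $x$. Moreover the corresponding eigenspace is one-dimensional.

For each $y$, the form $x\mapsto d(yx)$ lies in this eigenspace. Hence $d(yx)=d(y)d(x)$. Any positive character sending $t$ to $\epsilon$ is a positive eigenvector, so it equals $d$. This applies in particular to $X\mapsto d(X^{**})$.\fin

For $X\neq0$ let $v(X)$ be the lowest exponent of $\epsilon$ in $d(X)$, and put
$$w(X)=-v(X^*)=-v({}^*\!X).$$
There is no cancellation of lowest terms in a sum of positive series. So $v$ and $-w$ are valuations. In particular $w$ is additive on tensor products, and $w(X)$ is the \emph{maximum} of $w$ on the factors of $X$. We have $v(t)=w(t)=1$. Since $k$ embeds in $X\otimes X^*$,
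\begin{equation}\label{vw}
v(X)\le w(X).
\end{equation}
One may think of $v(X)$ and $w(X)$ as the lowest and the highest degree of $X$.

For $X$ simple, $P(X)^*$ is indecomposable and projective. We define the simple object $X^\dagger$ by $P(X)^*\cong P(X^\dagger)$. The map $X\mapsto X^\dagger$ is a bijection on isomorphism classes of simple objects.

\begin{lemma}\label{dagger}
We have $v(X^\dagger)=-w(X)$ for every simple object $X$.
\end{lemma}
\pf Let $D$ be the socle of $P(k)$. We argue as in \cite[Section 6.4]{EGNO}. For simple objects $X$ and $Y$, the multiplicity of $P(k)=I(D)$ as a direct summand of $P(X)\otimes Y$ is equal to both
$$\dim\Hom(P(X)\otimes Y,k)=[Y^*:X]\quad{\rm and}\quad\dim\Hom(D,P(X)\otimes Y)=[Y\otimes D^*:X^\dagger].$$
Hence $Y\otimes D^*$ is simple and isomorphic to $(Y^*)^\dagger$. Taking $Y=D$ shows that $\dim D=1$. Taking $Y={}^*\!X$ gives $X^\dagger\cong{}^*\!X\otimes D^*$.

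The object $P(k)\otimes D^{\otimes n}$ is indecomposable, with top $D^{\otimes n}$ and socle $D^{\otimes(n+1)}$. So all the powers of $D$ lie in the principal block, and $D$ has finite order by (b). Thus $v(D^*)=0$, and $v(X^\dagger)=v({}^*\!X)=-w(X)$.\fin

An algebra $B$ in $\D$ is a finite-dimensional $\tA$-comodule algebra. We call it \textbf{$\tA$-simple} if $B\ne0$ and its only two-sided ideals which are subcomodules are $0$ and $B$. Let $\D_B$ be the category of right $B$-modules in $\D$. Skryabin's theorem (Proposition \ref{skryabin}) gives:
\begin{equation}\label{free}
\begin{array}{l}
\mbox{if $B$ is $\tA$-simple and $0\neq M\in\D_B$, then $M^n\cong B^r$}\\
\mbox{as ordinary $B$-modules, for some $n,r\ge1$.}
\end{array}
\end{equation}

The next result is the main use of assumption (b). The objects $N(X)$ in its proof imitate the proper costandard modules of highest weight theory.

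\begin{proposition}\label{vanishing}
Let $u$ be a valuation on $\D$. Then $\Ext^1(Z,k)=0$ whenever $u(Z)>0$. In particular $\Ext^1(k,Z)=0$ whenever $v(Z)>0$.
\end{proposition}
\pf Let $X$ be simple. Let $N(X)$ be the largest subobject of $I(X)$ which contains $X$ and satisfies $u(N(X)/X)>u(X)$.

Suppose that $u(Z)>u(X)$. Then $\Hom(Z,N(X))=0$, since every non-zero subobject of $N(X)$ contains $X$. Also $\Ext^1(Z,N(X))=0$, since it is a quotient of $\Hom(Z,I(X)/N(X))$, which vanishes by maximality. Hence:
\begin{equation}\label{extend}
\begin{array}{l}
\mbox{if $M\subset M'$ and $u(M'/M)>u(X)$, then every morphism}\\
\mbox{$M\to N(X)$ extends uniquely to $M'$.}
\end{array}
\end{equation}
Put $B=N(k)$. The first assertion will follow once we show that $B=k$.

\smallskip
\noindent\textbf{Claim.} $B$ is an $\tA$-simple algebra, and each $N(X)$ is an object of $\D_B$.

\noindent\textsl{Proof of the Claim.} The inclusion $k\subset B$ embeds $N(X)$ in $N(X)\otimes B$ and in $N(X)\otimes B\otimes B$. Both quotients have valuation greater than $u(X)$. By (\ref{extend}), the identity of $N(X)$ extends to a morphism $\mu_X:N(X)\otimes B\to N(X)$.

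The morphisms $\mu_X\circ(\mu_X\otimes\id)$ and $\mu_X\circ(\id\otimes\mu_k)$ both extend the identity of $N(X)$, so they are equal. The endomorphism $b\mapsto\mu_k(1\otimes b)$ of $B$ extends the inclusion of $k$, so it is the identity. Thus $\mu_k$ makes $B$ an algebra and $\mu_X$ makes $N(X)$ a module. Every non-zero subcomodule of $B$ contains $1$, so $B$ is $\tA$-simple.\hfill$\Box$

\smallskip
Fix an ordinary simple right $B$-module $E$, and put $c=\dim B/\dim E$. If $M^n\cong B^r$, then $n\dim\Hom_B(M,E)=r\dim E$, and so $\dim M=c\,\dim\Hom_B(M,E)$. By (\ref{free}) and the Claim, $\dim N(X)\in c\Z$ for every simple $X$.

Now let $X$ lie in the principal block. We have
$$\dim X=\dim N(X)-\dim(N(X)/X).$$
The factors of $N(X)/X$ lie in the principal block and have valuation greater than $u(X)$. This block has finitely many simple objects. By descending induction on $u(X)$, we get $\dim X\in c\Z$ for all of them.

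For $X=k$ this gives $c\le1$. On the other hand $\dim B\ge(\dim E)^2$, since $k$ is algebraically closed. Hence $\dim B=1$.

For the last assertion take $u=-w$. Then $u({}^*\!Z)=v(Z)$, and $\Ext^1(k,Z)\cong\Ext^1({}^*\!Z,k)$.\fin

\section{Schur's theorem for central extensions}\label{central}

In this section we prove the following replacement for the transfer.

\begin{theorem}\label{schur}
Let $\tA$ be a Hopf algebra and let $t\in\tA$ be a central grouplike element of infinite order. Assume that $\tA$ is a finitely generated $k[t,t^{-1}]$-module. The following assertions are equivalent.
\begin{enumerate}
\item The principal block of $\tA$ is finite-dimensional.
\item There is a decomposition into subcoalgebras $\tA=\bigoplus_{n\in\Z}\tA_n$, with $\tA_n\tA_{n'}\subset\tA_{n+n'}$ and $t\in\tA_m$ for some $m\ge1$.
\end{enumerate}
\end{theorem}

The implication $2\Rightarrow1$ is easy. The submodule $\bigoplus_j\tA_{mj}\cong\tA_0\otimes k[t,t^{-1}]$ is finitely generated, so $\tA_0$ is finite-dimensional, and it contains the principal block.

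From now on we assume assertion 1, so that Section \ref{valuations} applies. There are finitely many orbits of simple objects, so $v$ takes its values in $\frac1m\Z$ for some $m$. Adjoin a central grouplike element $s$ with $s^m=t$. The resulting Hopf algebra is $\bigoplus_{0\le i<m}s^i\tA$ as a coalgebra. Together with $s$, it satisfies (a) and (b). By the uniqueness in Lemma \ref{pf}, its valuation takes the value $i+mv(X)$ on $s^i\otimes X$. A grading of it by sums of blocks restricts to $\tA$. \emph{So we may and do assume that $v$ is integer-valued.}

Our aim is to show that (\ref{vw}) is an equality for simple objects. Call an algebra $B$ in $\D$ \textbf{admissible} if it is $\tA$-simple and $v(B)=0$. We first construct enough admissible algebras.

\begin{lemma}\label{cycle}
Let $Y\in\D$ with $v(Y)=0$. Then there are an admissible algebra $B$ and a non-zero morphism $Y\to B$ in $\D$.
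\end{lemma}
\pf Consider the indecomposable projective objects $P$ with $v(P)=0$. There is exactly one in each orbit under $t$, so they form a finite non-empty set. For each such $P$ we have $v(P\otimes Y)=0$. Hence some indecomposable summand of $P\otimes Y$ again belongs to this set.

It follows that the set contains objects $P_1,\dots,P_n,P_{n+1}=P_1$ such that $P_{i+1}$ is a summand of $P_i\otimes Y$. Put $M=P_1\oplus\dots\oplus P_n$. We obtain a surjective morphism $M\otimes Y\to M$. It makes $M$ a right module over the tensor algebra $T(Y)$, with $MY=M$.

The annihilator of $M$ is a subcomodule, since it is the kernel of the adjoint morphism $T(Y)\to{}^*\!M\otimes M$. Let $B_0$ be the quotient of $T(Y)$ by it. Then $B_0$ is an algebra in $\D$ with $v(B_0)\ge0$, and $M\in\D_{B_0}$.

By Proposition \ref{skryabin} there is a proper ideal $I$ of $B_0$, which is a subcomodule, such that $(M/MI)^l\cong(B_0/I)^r$ for some $l,r\ge1$. This isomorphism persists when $I$ is enlarged. So we may take $I$ maximal among the proper ideals which are subcomodules. Then $B=B_0/I$ is admissible and $M/MI\neq0$. Since $MY=M$, the image of $Y$ in $B$ is not zero.\fin

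Let $B$ be $\tA$-simple. For $M,N\in\D_B$ let $[M,N]$ be the space of all $B$-linear maps $M\to N$. It is a subcomodule of $N\otimes M^*$, and it is the internal Hom of \cite{EO}. For $X\in\D$ we have
$$\Hom_{\D_B}(X\otimes M,N)\cong\Hom_\D(X,[M,N]),$$
$$[M,X\otimes N]\cong X\otimes[M,N],\qquad[X\otimes M,N]\cong[M,N]\otimes X^*,\qquad[B,N]\cong N.$$
By (\ref{free}), every object of $\D_B$ is a projective $B$-module. So $[M,N]$ is exact in each variable. By (\ref{free}) again, it is non-zero when $M$ and $N$ are. Exactness implies that $P\otimes M$ is projective in $\D_B$ whenever $P$ is projective in $\D$. In particular $\D_B$ has projective covers.

\begin{lemma}\label{hom}
Let $B$ be admissible and let $M,N\in\D_B$ be non-zero. Then
$$v([M,N])=v(N)-w(M)+w(B),\qquad w([M,N])=w(N)-v(M).$$
\end{lemma}
\pf Let $\delta$ be a positive character of $\D$. Fix $N$, and put $f(M)=\delta([M,N])$ and $g(M)=\delta(M^*)$. Both functions are additive on exact sequences of $\D_B$ and positive on non-zero objects. Both are multiplied by $\delta(X^*)$ when $M$ is replaced by $X\otimes M$.

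Every simple object of $\D_B$ is a quotient of $X\otimes B$ for some simple $X\in\D$. So there are finitely many of them up to tensoring with powers of $t$. Hence $f/g$ attains a minimum $c$ on simple objects, say at $L_0$. The function $f-cg$ is additive and non-negative, and it vanishes on every $X\otimes L_0$. Each simple object $L$ is a quotient of $[L_0,L]\otimes L_0$. Therefore $f=cg$.

Evaluating at $M=B$ determines $c$, and we get
$$\delta([M,N])=\delta(N)\,\delta(M^*)/\delta(B^*).$$
Apply this to $\delta=d$ and to $\delta(X)=d(X^*)$, and compare lowest exponents.\fin

\begin{lemma}\label{top}
Let $B$ be admissible and let $L$ be a simple object of $\D_B$.
\begin{enumerate}
\item We have $w(L)-v(L)\ge w(B)$.
\item Every non-zero quotient $X$ of $L$ in $\D$ satisfies $w(X)=w(L)$.
\end{enumerate}
\end{lemma}
\pf {\it 1.} The identity of $L$ spans a trivial subcomodule of $[L,L]$. So $v([L,L])\le0$, and Lemma \ref{hom} gives the inequality.

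\noindent{\it 2.} Let $\pi:L\to X$ be the quotient map. The composite $L\otimes B\to L\to X$ has an adjoint morphism $L\to X\otimes B^*$. Its kernel $\{l\in L\ |\ \pi(lB)=0\}$ is a proper subobject of $L$ in $\D_B$, hence zero. Thus
$$w(L)\le w(X)+w(B^*)=w(X)-v(B)=w(X).$$
The reverse inequality is clear.\fin

\begin{proposition}\label{pure}
Every simple object $Y$ of $\D$ satisfies $v(Y)=w(Y)$.
\end{proposition}
\pf We first check that $w$ is bounded on admissible algebras. Let $B$ be admissible and let $L$ be a simple quotient of $B$ in $\D_B$. The image of $1$ spans a trivial subcomodule of $L$. So $v(L)=0$, and $L$ has a non-zero component in the principal block. Hence $L$ has, in $\D$, a simple quotient $X$ lying in this block. By Lemma \ref{top}, $w(B)\le w(L)=w(X)$. There are only finitely many such $X$.

Let $W$ be the largest value of the integer $w(B)$, and fix an admissible $B$ with $w(B)=W$.

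\smallskip
\noindent\textbf{Claim 1.} For all simple objects $L,L'$ of $\D_B$,
\begin{equation}\label{difference}
w(L)-v(L)=W\quad{\rm and}\quad v([L,L'])=v(L')-v(L).
\end{equation}

\noindent\textsl{Proof of Claim 1.} For the first equality we may tensor $L$ with a power of $t$ and assume that $v(L)=0$. Lemma \ref{cycle} gives an admissible algebra $B'$ and a non-zero morphism $L\to B'$ in $\D$. Let $X$ be its image. By Lemma \ref{top},
$$W\le w(L)=w(X)\le w(B')\le W.$$
The second equality now follows from Lemma \ref{hom}.\hfill$\Box$

\smallskip
\noindent\textbf{Claim 2.} Let $Q$ be the projective cover of a simple object $L$ in $\D_B$. Then every factor $L'$ of $Q$ in $\D_B$ satisfies $v(L')\le v(L)$.

\noindent\textsl{Proof of Claim 2.} Consider an exact sequence $0\to L_2\to E\to L_1\to0$ in $\D_B$, with $L_1,L_2$ simple and $v(L_2)>v(L_1)$. It yields an exact sequence
$$0\longrightarrow[L_1,L_2]\longrightarrow[L_1,E]\longrightarrow[L_1,L_1]\longrightarrow0$$
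in $\D$. By (\ref{difference}) and Proposition \ref{vanishing}, $\Ext^1(k,[L_1,L_2])=0$. So the morphism $k\to[L_1,L_1]$ given by the identity lifts to $[L_1,E]$, and the original sequence splits.

Each simple object in a radical layer of $Q$, other than the top, forms a non-split extension with a simple object of the preceding layer. The Claim follows by induction on the layers.\hfill$\Box$

\smallskip
\noindent\textbf{Claim 3.} $W\le0$.

\noindent\textsl{Proof of Claim 3.} Let $L$ and $Q$ be as in Claim 2, and let $L'$ be a simple subobject of $Q$ in $\D_B$. By Lemma \ref{hom} and (\ref{difference}), $w([L,L])=W$. Choose a factor $X$ of $[L,L]$ with $w(X)=W$.

A non-zero morphism $P(X)\to[L,L]$ corresponds to a surjection $P(X)\otimes L\to L$ in $\D_B$. Its source is projective, so $Q$ is a summand of $P(X)\otimes L$. Hence
$$0\neq\Hom_{\D_B}(L',P(X)\otimes L)\cong\Hom_\D(P(X)^*,[L',L]).$$
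So $X^\dagger$ is a factor of $[L',L]$. By Lemma \ref{dagger}, (\ref{difference}) and Claim 2,
$$-W=v(X^\dagger)\ge v([L',L])=v(L)-v(L')\ge0.$$
This proves Claim 3.\hfill$\Box$

\smallskip
Finally let $Y\in\D$ be simple. We may assume that $v(Y)=0$. By Lemma \ref{cycle}, $Y$ embeds in an admissible algebra, so $w(Y)\le W\le0$. Together with (\ref{vw}), this proves the Proposition.\fin

\begin{lemma}\label{blocks}
The valuation $v$ is constant on the simple objects of each block.
\end{lemma}
\pf Let $X$ be simple and put $P=P(k)$. Then $P(X)$ is a summand of $P\otimes X$, and $P$ is a summand of $P(X)\otimes{}^*\!X$. Hence
$$v(P)+v(X)\le v(P(X))\le v(P)+w(X),$$
$$w(P)+v(X)\le w(P(X))\le w(P)+w(X).$$
By Proposition \ref{pure} these are all equalities.

Choose $X$ in the principal block with $v(X)$ minimal. Then $v(P(X))=v(X)$, so $v(P)=0$. Choosing $w(X)$ maximal gives $w(P)=0$ in the same way. Therefore $v(P(X))=w(P(X))=v(X)$ for every simple $X$. So all the factors of $P(X)$ have valuation $v(X)$. This applies to every simple $Y$ with $\Ext^1(X,Y)\neq0$.\fin

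\noindent\textbf{Proof of Theorem \ref{schur}.} It remains to construct the grading. Let $\tA_n$ be the sum of the blocks on which $v$ takes the value $n$. Then $t\in\tA_1$. By Proposition \ref{pure} and Lemma \ref{blocks}, a non-zero object $X$ is an $\tA_n$-comodule if and only if $v(X)=w(X)=n$. Both $v$ and $w$ are additive on tensor products, so $\tA_n\tA_{n'}\subset\tA_{n+n'}$.\fin

\section{Tori in the biGalois group}\label{tori}

We return to a finite-dimensional Hopf algebra $A$ with dual $H$. Let
$$k^\cdot\longrightarrow\Tw(A),\qquad x\longmapsto(\alpha_x,J_x)$$
be a morphism of algebraic groups. We attach to it a Hopf algebra to which Theorem \ref{schur} can be applied.

Let $\tH=\bigoplus_{x\in k^\cdot}Hg_x$ be the skew group algebra, with $g_xg_y=g_{xy}$ and $g_xh=\alpha_x(h)g_x$. Put
$$\Delta(hg_x)=\Delta(h)J_x^{-1}(g_x\otimes g_x),\qquad\varepsilon(hg_x)=\varepsilon(h).$$
The definition of a twisted automorphism and the product of $\Tw(A)$ say that $\Delta$ is multiplicative. The cocycle condition says that it is coassociative.

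Write $J_x=J^1\otimes J^2$ and $J_x^{-1}=\bar J^1\otimes\bar J^2$, with summation understood. The element $\theta_x=J^1S(J^2)$ has inverse $S(\bar J^1)\bar J^2$ by \cite[Theorem 2.3.4]{Ma}. It follows by direct substitution that $S(hg_x)=g_x^{-1}\theta_xS(h)$ defines an antipode on $\tH$.

Let $\tA$ be the space of linear forms $f$ on $\tH$ such that $x\mapsto f(hg_x)$ is a Laurent polynomial for every $h\in H$. The structure maps of $\tH$ depend regularly on $x$, so $\tA$ is a Hopf subalgebra of the finite dual of $\tH$. Its finite-dimensional comodules are the finite-dimensional left $\tH$-modules on which the $g_x$ act through a rational representation of $k^\cdot$.

The form $t(hg_x)=\varepsilon(h)x$ is a grouplike element of infinite order, and
$$(tf)(hg_x)=x\,f(hg_x)=(ft)(hg_x).$$
Thus $t$ is central, $\tA$ is free of rank $\dim A$ over $k[t,t^{-1}]$, and restriction to $H$ identifies $\tA/(t-1)\tA$ with $A$.

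\begin{lemma}\label{inner}
Assume that there is a morphism of algebraic groups $x\mapsto c_x$, from $k^\cdot$ to the group of units of $He$, such that $\alpha_x=\Ad(c_x)$ on $He$. Then $(\alpha_x,J_x)\in\Tw_0(A)$ for all $x$.
\end{lemma}
\pf The elements $e$ and $z_x=c_x^{-1}g_x$ are central in $\tH$, and $z_xz_y=z_{xy}$. So on an indecomposable comodule on which $e$ acts as the identity, $z_x$ acts as $x^j$ for some integer $j$. This integer is constant on each block. Hence there is $j_0$ such that $g_x$ acts as $x^{j_0}c_x$ on all the comodules of the principal block of $\tA$. An element of this block is therefore determined by its restriction to $H$. So the block is finite-dimensional.

Theorem \ref{schur} now gives a grading $\tA=\bigoplus_n\tA_n$ with $t\in\tA_m$. Given $x$, choose $y$ with $y^m=x$. Define $\chi\in\tA^*$ by $\chi(f)=y^n\varepsilon(f)$ for $f\in\tA_n$. The $\tA_n$ are subcoalgebras, so $\chi$ is an invertible central element of $\tA^*$.

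View $g_x$ as an element of $\tA^*$, and put $u=g_x\chi^{-1}$. Then $u(f)=y^{-n}f(g_x)$ for $f\in\tA_n$, and
$$u(tf)=y^{-n-m}x\,f(g_x)=u(f).$$
So $u$ factors through $A$, that is, $u\in H$. The same holds for $u^{-1}$, and $u(1)=1$. Thus $u\in\Reg^1(A)$. Since $\chi$ is central, $\alpha_x=\Ad(u)$.

For $f\in\tA_n$ and $f'\in\tA_{n'}$ we have $ff'\in\tA_{n+n'}$. Hence
$$u(ff')=y^{-n-n'}(f\otimes f')\bigl(J_x^{-1}(g_x\otimes g_x)\bigr)=(f\otimes f')\bigl(J_x^{-1}(u\otimes u)\bigr).$$
This says that $\Delta(u)=J_x^{-1}(u\otimes u)$, that is, $J_x=\partial(u)$.\fin

\noindent\textbf{Proof of Theorem \ref{main}.} We use two standard facts \cite[Section 11]{Bo}. A connected affine algebraic group without non-trivial tori is unipotent. Under a surjective morphism of affine algebraic groups, every torus of the target is the image of a torus of the source. The second fact implies that every cocharacter of the target lifts, after being replaced by a positive power.

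Suppose that ${\rm Ker}(\Phi)$ contains a non-trivial torus. Then there is a cocharacter $x\mapsto(\alpha_x,J_x)$ of $\Tw(A)$ whose image in $\BiGal(A)$ is non-trivial and lies in ${\rm Ker}(\Phi)$. The restrictions of the $\alpha_x$ to $He$ form a cocharacter of the group of inner automorphisms of $He$. Replace $x$ by a suitable power; this does not change the image in $\BiGal(A)$. Then this last cocharacter lifts to the group of units of $He$. By Lemma \ref{inner} the image in $\BiGal(A)$ is trivial, a contradiction.

So ${\rm Ker}(\Phi)^0$ is unipotent, and so is its closed subgroup $H^2_L(A)^0$.\fin

We now draw some consequences, starting with lazy cohomology.

\begin{corollary}\label{anyfield}
Let $A$ be a finite-dimensional Hopf algebra over an arbitrary field. Then $H^2_L(A)$ has a nilpotent subgroup of finite index.
\end{corollary}
\pf Let $\bar A$ be obtained from $A$ by extending scalars to an algebraic closure. The kernel of $H^2_L(A)\to H^2_L(\bar A)$ is central, because $B^2_L(\bar A)$ is central in $Z^2_L(\bar A)$. So the preimage of the nilpotent group $H^2_L(\bar A)^0$ is nilpotent, and it has finite index.\fin

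\begin{corollary}
Let $A$ be a finite-dimensional Hopf algebra, and let $U$ and $\Gamma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If ${\rm char}(k)>0$, then $H^2_L(A)$ has finite exponent.
\item If ${\rm char}(k)=0$, then $H^2_L(A)\cong\Gamma\ltimes U$, and every torsion subgroup of $H^2_L(A)$ embeds in $\Gamma$.
\end{enumerate}
\end{corollary}
\pf A unipotent group has finite exponent in positive characteristic, and is torsion-free in characteristic $0$. In the latter case $U$ has a characteristic series whose quotients are $k$-vector spaces. The group $H^2(\Gamma,-)$ vanishes on these, so the extension splits.\fin

Next we turn to the biGalois group. Let $X_1,\dots,X_s$ be the simple comodules in the principal block of $A$, and put $e_{ij}=\dim\Ext^1(X_i,X_j)$. Consider the reductive group
$$\mathbf Q(A)=\Bigl(\prod_{i,j}GL\bigl(\Ext^1(X_i,X_j)\bigr)\Bigr)\Big/\bigl\{(\lambda_i\lambda_j^{-1})_{i,j}\ |\ \lambda_1,\dots,\lambda_s\in k^\cdot\bigr\}.$$
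The connected group $\BiGal(A)^0$ fixes the isomorphism class of each $X_i$. Its action on extensions gives a morphism $\BiGal(A)^0\to\mathbf Q(A)$.

\begin{corollary}\label{quiver}
The kernel of $\BiGal(A)^0\to\mathbf Q(A)$ has unipotent identity component. In particular:
\begin{enumerate}
\item every connected reductive subgroup of $\BiGal(A)$ maps to $\mathbf Q(A)$ with finite kernel;
\item the tori of $\BiGal(A)$ have dimension at most $\sum_{i,j}e_{ij}-s+1$;
\item if $e_{ij}\le1$ for all $i,j$, then $\BiGal(A)^0$ is solvable.
\end{enumerate}
\end{corollary}
\pf Let $R$ be the radical of $He$ and let $\Sigma$ be a semisimple complement. Consider an automorphism of $He$ that fixes the classes of all simple modules. By the theorems of Wedderburn--Malcev and Skolem--Noether, we may assume, up to an inner automorphism, that it is the identity on $\Sigma$.

It then acts on the $\Sigma$-bimodule $R/R^2$, whose multiplicity spaces are dual to the spaces $\Ext^1(X_i,X_j)$. Conjugation by the central units of $\Sigma$ produces the scalars $\lambda_i\lambda_j^{-1}$. So if the image in $\mathbf Q(A)$ is trivial, we may also assume that the automorphism is the identity on $R/R^2$. It is then unipotent.

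Hence a torus in the kernel of $\BiGal(A)^0\to\mathbf Q(A)$ lies in ${\rm Ker}(\Phi)$, and it is trivial by Theorem \ref{main}. This proves the first assertion, and 1 follows. The quiver of a block is connected, so $\mathbf Q(A)$ has rank $\sum e_{ij}-s+1$, which gives 2. Under the assumption of 3, $\mathbf Q(A)$ is a torus.\fin

For Sweedler's algebra the quiver has two vertices and two arrows, so the bound in 2 is attained (Example \ref{sweedler}).

\begin{corollary}
Let $H$ be a finite-dimensional $\Z$-graded Hopf algebra, and let $\alpha_x$ act as $x^n$ in degree $n$. If every $\alpha_x$ restricts to an inner automorphism of the algebra $He$, then $H$ is concentrated in degree $0$.
\end{corollary}
\pf By Theorem \ref{main}, each pair $(\alpha_x,1\otimes1)$ lies in $\Tw_0(H^*)$. So $\alpha_x=\Ad(u)$ with $\partial(u)=1\otimes1$, that is, with $u$ grouplike. There are finitely many grouplikes, so the cocharacter $x\mapsto\alpha_x$ is trivial.\fin

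\section{Example: a non-commutative identity component}\label{noncomm}

In this section $k$ has characteristic $3$. The starting point is a computation of Davydov for the Heisenberg Lie algebra \cite{Da3}, recalled in \cite[Section 2]{EG}. There the commutator of two invariant bivectors is the coboundary of $c^3/3$, where $c$ spans the centre. We pass to characteristic $3$ and adjoin a toral element, so that $c$ is no longer central.

Let $\mathfrak g$ be the restricted Lie algebra with basis $h,a,b,c$ and relations
$$[a,b]=c,\quad[h,a]=a,\quad[h,b]=b,\quad[h,c]=2c,\quad[a,c]=[b,c]=0,$$
$$h^{[3]}=h,\qquad a^{[3]}=b^{[3]}=c^{[3]}=0.$$
Let $H$ be its restricted enveloping algebra, of dimension $81$, and put $A=H^*$.

\begin{proposition}
The group $H^2_L(A)^0$ is not commutative. Hence $H^2_L(A)$ has no abelian subgroup of finite index.
\end{proposition}
\pf Put $E(z)=1+z+z^2/2$. For $\lambda,\mu\in k$ let
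$$J_\lambda=E(\lambda a\otimes c)\,E(-\lambda c\otimes a),\qquad J'_\mu=E(\mu b\otimes c)\,E(-\mu c\otimes b).$$
Since $a^3=c^3=0$, each of the two factors $F$ of $J_\lambda$ satisfies
$$(\Delta\otimes\id)(F)=F_{13}F_{23},\qquad(\id\otimes\Delta)(F)=F_{12}F_{13}.$$
The elements $a$ and $c$ commute, so $J_\lambda$ is a $2$-cocycle. It commutes with $\Delta(a)$ and $\Delta(c)$. It commutes with $\Delta(h)$ because $1+2=0$ in $k$. Taking the commutator with $\Delta(b)$ multiplies its first factor by $-\lambda c\otimes c$ and its second factor by $\lambda c\otimes c$. So it also commutes with $\Delta(b)$, and $J_\lambda$ is lazy.

The same holds for $J'_\mu$. Both families are connected and contain $1\otimes1$, so their classes lie in $H^2_L(A)^0$.

Grade $H$ by $\deg h=0$, $\deg a=\deg b=1$ and $\deg c=2$. Let $\kappa$ be the group commutator of $J_1$ and $J'_1$. Up to terms of degree greater than $6$,
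$$\kappa=1\otimes1+[a\otimes c-c\otimes a,\ b\otimes c-c\otimes b]=1\otimes1+c\otimes c^2+c^2\otimes c.$$
Suppose that $\kappa=\partial(z)$ with $z\in\Reg^1(A)$ central, so that $z\otimes z=\kappa\,\Delta(z)$. The homogeneous components $z_n$ of $z$ are central. Since $[h,z_n]=nz_n$, they vanish unless $3$ divides $n$. The component $z_0$ is a polynomial in $h$ that commutes with $a$, so $z_0=1$.

In degree $3$ the equation says that $z_3$ is primitive. So $z_3\in\mathfrak g$, and hence $z_3=0$. In degree $6$ it then reads
$$z_6\otimes1+1\otimes z_6-\Delta(z_6)=c\otimes c^2+c^2\otimes c.$$
Use the basis of monomials $h^ia^jb^lc^n$ with exponents at most $2$. The term $c\otimes c^2$ occurs in the coproduct of none of them. This is a contradiction, so the classes of $J_1$ and $J'_1$ do not commute.

Finally, the closure of an abelian subgroup of finite index would be abelian and would contain the identity component.\fin

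\section{Appendix: freeness over comodule algebras}

The following statement and the method of its proof are due to Skryabin \cite{Sk}. We give the short argument in the form used above. Here $\tA$ is a Hopf algebra which is a finitely generated module over a central subalgebra $k[t,t^{-1}]$, and $\D$ is its category of finite-dimensional comodules.

\begin{proposition}\label{skryabin}
Let $B$ be an algebra in $\D$ and let $0\neq M\in\D_B$. Then there are integers $n,r\ge1$ and a proper two-sided ideal $I$ of $B$, which is a subcomodule, such that
$$(M/MI)^n\cong(B/I)^r$$
as $B$-modules. In particular, if $B$ is $\tA$-simple, then $M^n\cong B^r$.
\end{proposition}
\pf Among the simple right $B$-modules $E$, choose $E_0$ for which the ratio $\dim\Hom_B(M,E)/\dim E$ is largest. Write this largest value as $r/n$, and replace $M$ by $M^n$.

The top of $M$ is now a quotient of the top of $B^r$. So $M$ is generated by $r$ elements $e_1,\dots,e_r$. Let $\mathfrak p$ be the annihilator of $E_0$. The induced surjection $(B/\mathfrak p)^r\to M/M\mathfrak p$ is bijective, because both sides have the same dimension.

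Let $I$ be the two-sided ideal generated by the coefficients $b_i$ of all the relations $\sum_ie_ib_i=0$. Then $I\subset\mathfrak p$, and $M/MI$ is free over $B/I$ with basis $e_1,\dots,e_r$. It remains to show that $I$ is a subcomodule.

Write $\rho(m)=m_0\otimes m_1$ for the coaction. The module $(M/MI)\otimes\tA$ is free of rank $r$ over the ring $(B/I)\otimes\tA$. It is generated by the images of the $\rho(e_i)$, because
$$m\otimes1=\rho(m_0)(1\otimes S(m_1))\quad{\rm and}\quad\rho(e_ib)=\rho(e_i)\rho(b).$$
The ring $(B/I)\otimes\tA$ is a finitely generated $k[t,t^{-1}]$-module, hence noetherian. So these $r$ generators form a basis.

Now a relation $\sum_ie_ib_i=0$ gives $\sum_i\rho(e_i)\rho(b_i)=0$. Hence $\rho(b_i)\in I\otimes\tA$ for all $i$, and so $\rho(I)\subset I\otimes\tA$.\fin

\end{document}
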